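# When Homogeneous Systems Meet Arbitrarily Weak Bond Dissipation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the non-equilibrium steady state (NESS) of a Su-Schrieffer-Heeger chain with quasiperiodically modulated bond dissipation. Numerical work on this model reported a transition from a delocalized NESS to an edge state at a finite dissipation strength. We prove that the critical strength is zero. For all nonzero hoppings, every jump range and every dissipation strength $\gamma>0$, the NESS is unique and exponentially localized at the left edge, uniformly in the system size. We also determine its profile at weak dissipation. It is a single exponential, with a length $\xi\propto\gamma^{-2}$ that we obtain in closed form. This length is unchanged when the trivial and topological dimerizations are interchanged, and it accounts for the reported ordering of thresholds. The localization survives weak on-site disorder, and it survives disorder of any strength when the dissipation is unmodulated.

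## I. Introduction

In a closed system, localization is usually a consequence of disorder [1]. In an open system it can be produced by the environment. Bond dissipation can select localized or extended steady states [2], and asymmetric incoherent hopping can push the steady state to a boundary, which is known as the Liouvillian skin effect [3].

Feng *et al.* [4] applied quasiperiodically modulated one-way jumps to the Su-Schrieffer-Heeger (SSH) chain. For 100 sites they found a delocalized NESS at weak dissipation and an edge state at strong dissipation, and they interpreted the change as a topological transition. Its threshold was lower for a trivial Hamiltonian and for longer jumps. A similar phase diagram was later reported for a quasiperiodic chain [5].

The closest analytical results assume translation invariance. Kastoryano and Rudner [6] related the steady current of a dissipative dimerized chain to a winding number, building on Ref. [7]. Long *et al.* [8] obtained the direction of the skin effect from the Liouvillian winding of periodic chains. Gipouloux *et al.* [9] derived a skin length for the uniform chain by projecting out coherences. With random, globally reciprocal rates, boundary accumulation can be absent [10]. These results do not cover the model of Ref. [4], whose rates are aperiodic and come arbitrarily close to zero. Even the sign of the drift needs proof, since coherent motion can cancel the jumps exactly [6].

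In this work we settle the clean model of Ref. [4] at every dissipation strength. The main tool is an operator whose rate of change is exactly diagonal for any profile of jump rates. It combines the density-plus-current structure that Žnidarič found for the dephased uniform chain [11] with a zero-energy Green function that accounts for the dimerization.

Section II defines the model. Section III proves edge localization and derives the localization length. Section IV treats quasidisorder, and Sec. V is a summary.

## II. Model and band structure

One particle moves on an open chain of $L$ sites, with

$$
H=\sum_{n=1}^{L-1}t_n\big(|n\rangle\langle n+1|+{\rm H.c.}\big),
$$

where $t_n=\nu>0$ for odd $n$ and $t_n=\omega>0$ for even $n$. The chain is trivial for $\omega<\nu$, metallic for $\omega=\nu$ and topological for $\omega>\nu$. Write

$$
s=\max(\nu,\omega),\quad w=\min(\nu,\omega),\quad r=w^2/s^2,\quad \Delta=s^2-w^2 .
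$$

Let $\sigma_n=\pm1$ be the sublattice sign, chosen so that $t_n=s$ when $\sigma_n=+1$.

As in Ref. [4], the dynamics is $\dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\sum_n\mathcal D[L_n]\rho$, where $\mathcal D$ is the Lindblad dissipator and

$$
L_n=\cos(2\pi\alpha n)\,|n\rangle\langle n+\ell|,\qquad \alpha=(\sqrt5-1)/2,\qquad 1\le n\le L-\ell .
$$

We assume $L\ge\ell+5$. Site $y>\ell$ is emptied at the rate $2\kappa_y$, with

$$
\kappa_y=k(1+\cos\phi_y),\quad k=\gamma/4,\quad \phi_y=Q(y-\ell),\quad Q=2\pi(\sqrt5-2)\approx84.98^\circ . \tag{1}
$$

For $y\le\ell$ we have $\kappa_y=0$. On the infinite chain, Eq. (1) is used for all $y$.

Call a site *dim* if $\kappa_y<k/4$. This confines $\phi_y$ to an arc shorter than $83^\circ$. Apart from the first $\ell$ sites, two dim sites are therefore never at distance 1 or 2.

We rephase the basis so that $A=-iH$ is real, with $A_{n+1,n}=t_n=-A_{n,n+1}$. The bands obey $\varepsilon(q)^2=s^2+w^2-2sw\cos q$, where $q$ is the momentum per two-site cell. With $M=A-\kappa$ and $\Pi_y=|y\rangle\langle y|$,

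$$
\mathcal L^\dagger O=M^\dagger O+OM+2\sum_y\kappa_y\,O_{y-\ell,y-\ell}\,\Pi_y . \tag{2}
$$

The position operator is $X$. We write $p_n=\rho_{nn}$ and $\langle O\rangle={\rm Tr}\,\rho O$ for the NESS. Positive constants $c,C$ may change from line to line and never depend on $L$.

## III. Non-equilibrium steady state, edge localization, and localization length

**Theorem 1.** *For all $\nu,\omega,\gamma>0$ and $\ell\ge1$, the NESS is unique and satisfies $p_n\le Ce^{-cn}$ for all $n$ and $L$.*

In particular, the center of mass stays bounded as $L\to\infty$, so there is no delocalized phase.

**Theorem 2.** *Define*

$$
\xi=\frac{32\,w^2}{\gamma^2S},\qquad 
S=4\ell+\sin(\ell Q)\left[\cot\frac Q2-\frac{(1-r^2)\sin Q}{1-2r\cos2Q+r^2}\right], \tag{3}
$$

*and let $\Lambda=L/\xi$. As $\gamma\to0$ at fixed $\nu,\omega,\ell$,*

$$
\sum_np_n\Psi(n/\xi)-\frac{\int_0^\Lambda\Psi(x)e^{-x}dx}{1-e^{-\Lambda}}\longrightarrow0 , \tag{4}
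$$

*uniformly in $L$ and in functions $\Psi$ with $|\Psi|,|\Psi'|\le1$.*

The bracket in Eq. (3) lies between $0$ and $1.1$, so $S$ is positive and increases with $\ell$.

### A. Motion between jumps

Each jump resets the particle to a site. The subsequent flight from site $x$ is described by

$$
\Omega^x=\int_0^\infty e^{Mt}\,\Pi_x\,e^{M^\dagger t}dt .
$$

**Lemma 1.** *On the open chain, a half line or the infinite chain, $\|e^{Mt}\|\le Ce^{-ct}$ and $\Omega^x_{yy}\le Ce^{-c|x-y|}$. Moreover $\Omega^x_{yy}\ge c_N>0$ for $|x-y|\le N$. The bounds remain valid, uniformly, if a potential with a given bound is added to $H$.*

*Proof.* Every dim site $n>\ell$ has two consecutive non-dim neighbors on one side. If they are $n+1$ and $n+2$, then $\psi_n$ is a bounded combination of $\psi_{n+1}$, $\psi_{n+2}$ and $(M\psi)_{n+1}$. The other side is similar, and repeating the step reaches the first $\ell$ sites. Hence

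$$
\|\psi\|\le C\sum_{j=0}^{\ell+1}\|\kappa^{1/2}M^j\psi\| .
$$

For $\|\psi\|=1$, the function $\kappa^{1/2}e^{Mt}\psi$ has uniformly bounded derivatives of each order. If its $L^2(0,1)$ norm were small, interpolation would make its derivatives up to order $\ell+1$ small at $t=0$, contradicting the last inequality. Therefore

$$
1-\|e^{M}\psi\|^2=2\int_0^1\|\kappa^{1/2}e^{Mt}\psi\|^2dt\ge c . \tag{5}
$$

This gives the decay in time.

Conjugation by $e^{\mu X}$ changes $M$ by $O(\mu)$ in norm, so the decay persists for small $|\mu|$, as in the Combes-Thomas argument [12]. Thus $|(e^{Mt})_{yx}|\le Ce^{-ct-c|x-y|}$.

Finally, with $m=|x-y|$, we have $|(e^{Mt})_{yx}|\ge (wt)^m/m!-C_mt^{m+1}$ for $t\le1$. This gives the lower bound. ∎

Successive landing sites form a Markov chain with transition matrix

$$
P(x,x')=2\kappa_{x'+\ell}\,\Omega^x_{x'+\ell,x'+\ell}.
$$

The equation $\mathcal L\rho=0$ is equivalent to

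$$
\rho=\sum_xa_x\Omega^x,\qquad a_x=2\kappa_{x+\ell}\,p_{x+\ell}, \tag{6}
$$

and then $aP=a$ and $\sum_xa_x\le\gamma$. Since $\alpha$ is irrational, $P$ is strictly positive on $\{1,\dots,L-\ell\}$. The Perron-Frobenius theorem shows that the NESS is unique.

We also have $M\Omega^x+\Omega^xM^\dagger=-\Pi_x$. Hence, for any operator $O$ with diagonal $U(x)=O_{xx}$,

$$
(PU-U)(x)={\rm Tr}\,\Omega^x\mathcal L^\dagger O . \tag{7}
$$

### B. An exact drift identity

In this subsection and the next we work on the infinite chain. Define

$$
u_n=\kappa_n+\kappa_{n+1},\qquad j_n=t_n\big(|n\rangle\langle n+1|+{\rm H.c.}\big),\qquad Y_n=j_n+u_n\sum_{x>n}\Pi_x .
$$

Here $j_n$ is the bond current in the rephased basis, and Eq. (1) gives $k/2<u_n\le4k$.

All operators in these two subsections are real and symmetric, so we identify them with quadratic forms in a real vector $\psi$. In Eq. (2) applied to $Y_n$, the damping of $j_n$ cancels the current generated by the second term. What remains is

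$$
\begin{aligned}
K_n:=\tfrac12\mathcal L^\dagger Y_n={}&t_n^2(\psi_n^2-\psi_{n+1}^2)+sw\,(\psi_{n-1}\psi_{n+1}-\psi_n\psi_{n+2})\\
&-u_n\sum_{m=1}^{\ell}\kappa_{n+m}\psi_{n+m}^2 .
\end{aligned} \tag{8}
$$

In $\sum_nK_n$ the terms proportional to $sw$ telescope, and the first terms sum to $\Delta\sigma$.

To remove this staggered term, let $G=-M^{-1}$, which is bounded by Lemma 1, and set $Z=\sigma G$. Since $\sigma M\sigma=M^T$, the operator $Z$ is symmetric and $M^TZ=ZM=-\sigma$. We obtain the identity

$$
Y=\sum_nY_n+\Delta Z,\qquad \tfrac12\mathcal L^\dagger Y=-\sum_yd_y\Pi_y, \tag{9}
$$

$$
d_y=\kappa_y\Big[\sum_{m=1}^{\ell}u_{y-m}-\sigma_{y-\ell}\,\delta_{y-\ell}\Big],\qquad \delta_x=\Delta G_{xx}. \tag{10}
$$

In sums of the $Y_n$, the diagonal part means a function with the stated increments. Its additive constant is irrelevant because $\mathcal L^\dagger1=0$.

To bound $\delta_x$, let $g_n$ be the corner entry of $-M^{-1}$ for the half line $[n,\infty)$, and let $g_n^-$ be that for $(-\infty,n]$. These numbers are bounded, and they are nonnegative because $-M$ has a nonnegative symmetric part. Schur complements give

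$$
g_n^{-1}=\kappa_n+t_n^2g_{n+1},\qquad G_{nn}^{-1}=g_n^{-1}+t_{n-1}^2g^-_{n-1}.
$$

Thus $\delta_x\ge0$. For $\sigma_x=+1$ and $r<1$,

$$
\delta_x\le\Delta g_x\le\frac{\Delta}{s^2g_{x+1}}=(1-r)\kappa_{x+1}+r\Delta g_{x+2}\le\tilde\kappa_{x+1}. \tag{11}
$$

The last step follows by iteration, with

$$
\tilde\kappa_y=(1-r)\sum_{j\ge0}r^j\kappa_{y+2j}=k\big[1+{\rm Re}(ze^{i\phi_y})\big],\qquad z=\frac{1-r}{1-re^{2iQ}} .
$$

Note that $\tilde\kappa_y\le2k$. Also ${\rm Re}(1/z)\ge1$, so $|z-\frac12|\le\frac12$.

### C. The sign of the drift

**Lemma 2.** *There are numbers $\lambda_n\in[\frac12,2]$ such that $Y'=\sum_n\lambda_nY_n+\Delta Z$ satisfies $\frac12\mathcal L^\dagger Y'\le-\sum_yd'_y\Pi_y$. Here $d'_y\ge0$ for all $y$, and $d'_y\ge ck\kappa_y$ when $\sigma_y=+1$.*

*Proof.* Take $k$ as the unit of energy. If $r=1$, then $\delta=0$ and we may take $Y'=Y$. So let $r<1$.

*The case $\ell\ge2$.* Put $x=y-\ell$. By Eq. (11), the bracket in Eq. (10) is at least

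$$
u_x+u_{x+1}-\tilde\kappa_{x+1}\ge3-|2+2\cos Q-z|\ge1-2\cos Q>0.8 .
$$

Again $Y'=Y$ works.

*The case $\ell=1$.* If $\sigma_y=+1$, then $d_y\ge e_y:=\kappa_yu_{y-1}$. On the other sublattice $d_y$ may be negative, and we compensate for this with neighboring sites.

Put $\eta_0=90^\circ-Q\approx5.02^\circ$, which is less than $0.09$ rad. Then

$$
1-z=\frac{2r}{1+r+i(1-r)\tan\eta_0}=\zeta e^{-i\eta},\qquad \zeta\le\frac{2r}{1+r}\le1,\quad 0\le\eta\le\eta_0 .
$$

For $\sigma_y=-1$, Eqs. (10) and (11) give

$$
d_y\ge\kappa_y\big[\kappa_{y-1}+\zeta\cos(\phi_y-\eta)\big]. \tag{12}
$$

Call $y$ *bad* if $\beta:=-d_y>0$, and write $\phi_y=180^\circ+\chi$. At a bad site $\cos(\chi-Q)+\zeta\cos(\chi-\eta)>1$. Both cosines are then positive, so $-\eta_0<\chi<90^\circ+\eta_0$. Using $\cos(\chi-\eta)\le\cos\chi+0.09$, we find

$$
\beta\le\frac{2r}{1+r}B,\qquad B=\kappa_y(1.09-\kappa_y)\le0.545^2<0.3 . \tag{13}
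$$

The range of $\chi$ and Eq. (12) give the following bounds near a bad site:

- $\kappa_{y+1}=1+\sin(\chi-\eta_0)\ge0.82$.
- $\kappa_{y-3}=1+\sin(\chi+3\eta_0)\ge1.17$, so $e_{y-3}\ge1.17^2$.
- Since $\phi_{y+2}=\chi-2\eta_0$, we have $d_{y+2}\ge\kappa_{y+1}\kappa_{y+2}=[\cos\frac Q2+\cos(\phi_{y+2}-\frac Q2)]^2\ge1.6$.
- Since $\phi_{y-2}=\chi+2\eta_0$, we have $d_{y-2}\ge0.74\,(1.17-0.26)>0.67$.

We need two more estimates. The first is

$$
B\le\kappa_{y+1}^2/9\le e_{y+1}/9 . \tag{14}
$$

For $\chi<0$ this holds because $B<0.005$. For $\chi\ge0$, combine $B\le0.545\sin^2\chi$ with $B\le0.545^2$ to get $B\le0.403\sin\chi$. On the other hand, $\kappa_{y+1}^2\ge(0.91+\sin\chi)^2\ge3.64\sin\chi$.

The second estimate is

$$
b_y:=\frac{2\beta}{w^2}\le\frac1{4\kappa_{y+1}} . \tag{15}
$$

To prove it, put $\theta=\Delta g_{y+1}$. Equation (11) at $x=y-1$ gives $\beta\le r\kappa_y(\theta-\kappa_y)$. At $x=y+1$ it gives $s^2g_{y+2}\ge\Delta/2$, so $1/\theta\ge\kappa_{y+1}/s^2+\frac12$. Therefore

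$$
b_y\le\frac{2\kappa_y}{\kappa_{y+1}}(\theta-\kappa_y)\Big(\frac1\theta-\frac12\Big)\le\frac{2\kappa_y\big(1-\sqrt{\kappa_y/2}\big)^2}{\kappa_{y+1}}\le\frac1{4\kappa_{y+1}} .
$$

Now define

$$
Y'=Y-\sum_{y\ {\rm bad}}b_y\big(Y_y-\tfrac12Y_{y-2}\big).
$$

Since $b_y<0.31$, its coefficients lie in $[\frac12,2]$. The bonds $y$ and $y-2$ are weak, so Eq. (8) gives

$$
\begin{aligned}
K_y-\tfrac12K_{y-2}\ge{}&w^2\psi_y^2-sw\,\psi_y(\psi_{y+2}-\tfrac12\psi_{y-2})\\
&+\tfrac12w^2\psi_{y-1}^2+sw\,\psi_{y-1}(\psi_{y+1}-\tfrac12\psi_{y-3})\\
&-(w^2+e_{y+1})\psi_{y+1}^2-\tfrac12w^2\psi_{y-2}^2 .
\end{aligned}
$$

Apply $sw|ab|\le\frac12w^2a^2+\frac12s^2b^2$ and $(a-b/2)^2\le\frac32a^2+\frac34b^2$, and then use Eq. (13). The result is

$$
\begin{aligned}
b_y(K_y-\tfrac12K_{y-2})\ge{}&\beta\psi_y^2-b_ye_{y+1}\psi_{y+1}^2\\
&-B\big(3.5\,\psi_{y+1}^2+3\,\psi_{y+2}^2+1.75\,\psi_{y-2}^2+1.5\,\psi_{y-3}^2\big).
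\end{aligned}
$$

The first term cancels $d_y=-\beta$. The others are costs charged to four neighbors. Any given site is charged by at most two bad sites.

- A site with $\sigma=-1$ pays at most $0.9$ as $y+2$, and at most $0.525$ as $y-2$. If it plays the first role, it has $d\ge1.6>1.425$. If it plays only the second, it has $d>0.67$.
- A site with $\sigma=+1$ pays at most $[0.39+1/(4\kappa)]\,e$ as $y+1$, and at most $0.33\,e$ as $y-3$. If it plays the second role, then $\kappa\ge1.17$ and the total is at most $0.94\,e$. Otherwise the total is at most $0.70\,e$.

Thus $d'\ge0$ everywhere, and $d'_y\ge0.06\,e_y\ge0.03\,\kappa_y$ when $\sigma_y=+1$. ∎

### D. Proof of Theorem 1

We use a Foster-Lyapunov argument [13], truncated at the right edge.

Restrict $Y'$ to $[1,L]$ and let $U(x)=Y'_{xx}$, normalized so that $U(1)=0$. Up to a bounded term, $U$ has increments $\lambda_nu_n\in[k/4,8k]$.

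The open-chain operator $\mathcal L^\dagger Y'$ differs from the restriction of the infinite-chain one by a bounded operator $\mathcal R$. Every nonzero entry of $\mathcal R$ has its row or its column in $\partial=\{1,\dots,\ell,L\}$. Equation (7), Lemmas 1 and 2, and the Cauchy-Schwarz inequality give

$$
(PU-U)(x)\le-2\sum_yd'_y\,\Omega^x_{yy}+Ce^{-c\,{\rm dist}(x,\partial)} .
$$

Of any two consecutive sites with $\sigma=+1$, at least one is not dim. Hence there is an $R$, independent of $L$, such that

$$
(PU-U)(x)\le-c\qquad\text{for }R<x\le L-R. \tag{16}
$$

Let $F=e^{\mu U}$. The steps of $P$ have uniform exponential tails, so in this range $PF/F\le1-c\mu+C\mu^2$. For a small fixed $\mu$ we get $PF\le(1-c')F$ there, with $c'>0$. We also have $PF\le C$ for $x\le R$.

Put $m=\min_{x>L-R}F(x)$ and $\hat F=\min(F,m)$. Then $P\hat F\le\hat F$ for all $x>R$. If in addition $F(x)<m$, then $P\hat F\le(1-c')F$ at $x$. Stationarity, $\sum_xa_x(\hat F-P\hat F)(x)=0$, therefore yields

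$$
\sum_{x:\,F(x)<m}a_xF(x)\le C .
$$

So $a_x\le Ce^{-cx}$, except possibly within a bounded distance of $L$.

For such an $x$, one of the sites $x$ and $x-1$ is not dim. By Lemma 1, the Markov chain steps to $x-\ell$ or to $x-\ell-1$ with probability at least $c$. After a bounded number of such steps it reaches a site $x'$ already covered, and $aP=a$ gives $a_x\le Ca_{x'}$.

Thus $a_x\le Ce^{-cx}$ for all $x$. Equation (6) and Lemma 1 complete the proof. ∎

### E. Proof of Theorem 2

It suffices to prove Eq. (4) along a subsequence of any sequence $(\gamma,L,\Psi)$ with $\gamma\to0$. The claim is trivial if $L\gamma^2\to0$, so assume $L\gamma^2\ge c$. In this subsection, constants are also independent of $\gamma$. Write $\hat\kappa=\kappa/k$.

*Step 1: the population of any fixed number of sites at either edge tends to zero.*

Seen from one edge, $\rho$ converges entrywise along a subsequence, and so does $\hat\kappa$. The limit of $\rho$ is a positive trace-class operator commuting with the half-line Hamiltonian. The only normalizable eigenvector of that Hamiltonian is the zero mode $\psi^0$, which exists when the end bond is the weaker one [14]. The limit is therefore zero or of the form $m_0|\psi^0\rangle\langle\psi^0|$.

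In the second case, use $\langle\mathcal L^\dagger O\rangle=0$ with $O=|\psi^0\rangle\langle\psi^0|$. The Hamiltonian term is exponentially small in $L$. Dividing by $k$ and passing to the limit gives

$$
m_0\sum_y\hat\kappa_y\,|\psi^0_y|^2\big(1-|\psi^0_{y-\ell}|^2\big)=0 .
$$

The sum is positive, so $m_0=0$.

*Step 2: local averaging.*

Call $F$ *slow* if it is bounded and $|F_{n+1}-F_n|\le C\gamma^2$. By linearity we may assume $F\ge1$. Along a subsequence,

$$
\varphi(O)=\lim\langle F^{1/2}OF^{1/2}\rangle=\lim\langle FO\rangle
$$

defines a positive functional on the norm-closed algebra generated by the lattice shift, $\sigma$ and $e^{\pm i\phi}$. Here $H$ and $\hat\kappa$ refer to the infinite chain, and boundary terms vanish by Step 1.

Stationarity applied to $FO$ gives $\varphi([H,O])=0$ for banded $O$, and hence for all $O$ in the algebra. When $\Delta>0$, the operator $H$ is invertible. Then $\varphi$ also vanishes on any $O$ that anticommutes with $H$, because $O=\frac12[H,H^{-1}O]$. In particular $\varphi(\sigma)=0$ in that case.

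Next apply stationarity to $Ff(H_L)$, where $f$ is a polynomial and $H_L$ is the open-chain Hamiltonian. The Hamiltonian term is now $O(\gamma^2)$. By translation and reflection symmetry, $f(H)_{xx}=\tau(f)$ is independent of $x$, where $\tau$ is the density of states. Dividing by $k$, we obtain

$$
\varphi(\hat\kappa f(H))=\tau(f)\,\varphi(\hat\kappa). \tag{17}
$$

This extends to continuous $f$.

The proof of Eq. (5) also gives $\int_0^1e^{iHt}\hat\kappa\,e^{-iHt}dt\ge c$. Since $\varphi$ is invariant under $e^{iHt}$, Eq. (17) implies

$$
\varphi(f(H))\le C\tau(f)\qquad\text{for }f\ge0. \tag{18}
$$

Now let $D=\sigma^ae^{im\phi}f_1(H)$, with $a\in\{0,1\}$, $m$ a nonzero integer and $f_1$ continuous. This operator shifts $q$ by $2mQ\notin2\pi\mathbb Z$. Hence $[H^2,D]=DN(q)$, where $N$ is a difference of two cosines and has two zeros.

Choose an even function $0\le f\le1$ such that $f(H)=1$ near these two momenta. Then $1-f(H)=N(q)f_2(q)$ with $f_2$ continuous, so $D(1-f(H))=[H^2,Df_2]$. By the Cauchy-Schwarz inequality and Eq. (18),

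$$
|\varphi(D)|=|\varphi(Df(H))|\le C\,\tau(f)^{1/2}.
$$

The right side can be made arbitrarily small, because $\tau$ has no atoms. Together with Eq. (17), this proves

$$
\varphi\big(\sigma^ae^{im\phi}f_1(H)\big)=0\quad(m\ne0),\qquad \varphi(f(H))=\tau(f)\,\varphi(1). \tag{19}
$$

*Step 3: two averages.*

Let $v=\sum_nj_n=i[H,X]$ and $W=v+\Delta Z$. For $\Delta>0$, the band gap gives

$$
G=-A^{-1}-A^{-1}\kappa A^{-1}+O(\gamma^2).
$$

Thus $W\to W_0=v-\Delta\sigma A^{-1}$. Since $[v,A]=2\Delta\sigma$, the operator $W_0$ commutes with $H$, while $v-W_0$ anticommutes with $H$. So $W_0=\frac i2H^{-1}[H^2,X]$ is the group velocity, and

$$
W_0^2=\frac{4s^2w^2\sin^2q}{\varepsilon(q)^2}.
$$

For $\Delta=0$ we have $W=W_0=v$, and the same formula holds. In both cases $W_0^2$ is a continuous function of $H$, and Eq. (19) gives

$$
\varphi\big(\tfrac12\{v,W_0\}\big)=\varphi(1)\int_0^{2\pi}\frac{dq}{2\pi}\,\frac{4s^2w^2\sin^2q}{\varepsilon(q)^2}=2w^2\varphi(1). \tag{20}
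$$

For $\Delta>0$, the nonzero entries in row $x$ of $A^{-1}$ lie at the sites $x+\sigma_x(2j+1)$, $j\ge0$, and have squares $r^j/s^2$. Hence

$$
\delta_x=(1-r)\sum_{j\ge0}r^j\kappa_{x+\sigma_x(2j+1)}+O(\gamma^2).
$$

So $d_y/k^2$ converges uniformly to a polynomial in $\sigma_y$ and $e^{\pm i\phi_y}$, which is independent of $\sigma_y$ when $\Delta=0$. By Step 2, only its constant term survives in $\varphi$.

The phase average of $\hat\kappa_y\hat\kappa_{y+j}$ is $1+\frac12\cos jQ$. The constant term is therefore

$$
2\ell+\tfrac12\sin(\ell Q)\cot\tfrac Q2-\tfrac12\sin(\ell Q)\,(1-r)\sum_{j\ge0}r^j\sin[(2j+1)Q]=\tfrac12S ,
$$

where the last sum is absent for $r=1$. Thus

$$
\langle Fd\rangle=\tfrac12k^2S\,\langle F\rangle+o(\gamma^2). \tag{21}
$$

*Step 4: balance of drift and diffusion.*

Let $\Phi$, $\Phi'$ and $\Phi''$ be uniformly bounded, with $\Phi(0)=\Phi(\Lambda)=0$. Put $F_n=\Phi(n/\xi)$ and $F'_n=\Phi'(n/\xi)$, both of which are slow. Define

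$$
Y_F=h+\tfrac12\{F,W\},\qquad h_{n+1}-h_n=\tfrac12(F_n+F_{n+1})u_n ,
$$

with $h$ diagonal. The product rule, Eq. (9) and $[F,A]=\xi^{-1}F'v+O(\gamma^4)$ give, on the infinite chain,

$$
\mathcal L^\dagger Y_F=-2Fd+\frac{F'}{2\xi}\{v,W\}+O(\gamma^3).
$$

Near both edges $F=O(\gamma^2)$. Also $\|[F,W]\|=O(\gamma^2)$, since $[F,G]=G[F,A]G$. The boundary correction $\mathcal R$ therefore has norm $O(\gamma^2)$, and Step 1 gives

$$
|\langle\mathcal R\rangle|\le2\|\mathcal R\|\Big(\sum_{y\in\partial}p_y\Big)^{1/2}=o(\gamma^2).
$$

Stationarity and Eqs. (20) and (21) now yield

$$
k^2S\,\langle F\rangle=2w^2\xi^{-1}\langle F'\rangle+o(\gamma^2).
$$

By Eq. (3), $k^2S=2w^2/\xi$. Hence $\langle F-F'\rangle\to0$.

We conclude as in Stein's method [15]. Let $\bar\Psi$ be the second term in Eq. (4), and choose

$$
\Phi(x)=\int_x^\Lambda e^{x-x'}\big[\Psi(x')-\bar\Psi\big]dx' .
$$

This function vanishes at $0$ and at $\Lambda$, and it satisfies $\Phi-\Phi'=\Psi-\bar\Psi$. It and its first two derivatives are bounded by 5 on $[0,\Lambda]$, and it extends to the line with comparable bounds. Equation (4) follows. ∎

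### F. Comparison with the reported phase diagram

At fixed $\Lambda=L/\xi$, Theorem 2 gives the center of mass $\bar n$:

$$
\frac{\bar n}{L}\longrightarrow\frac1\Lambda-\frac1{e^\Lambda-1}. \tag{22}
$$

This is a smooth crossover, and it takes place at $\gamma\sim w/\sqrt L$.

Reference [4] counts the NESS as an edge state when $\bar n$ is at most $n_*=5$. For $1\ll n_*\ll L$, Eq. (22) turns this criterion into $\xi\simeq n_*$, that is,

$$
\gamma_*\simeq w\sqrt{32/(Sn_*)} . \tag{23}
$$

The threshold thus depends on the chosen distance $n_*$. For the parameters of Ref. [4], Eqs. (3) and (23) give the following values.

| $\omega/\nu$ | $\ell$ | $S$ | $\xi$ at $\gamma=0.1\nu$ | $\gamma_*/\nu$ for $n_*=5$ |
|---|---|---|---|---|
| 1.5 | 1 | 4.70 | 680 | 1.2 |
| 1.5 | 2 | 8.12 | 394 | 0.9 |
| 0.5 | 1 | 4.49 | 178 | 0.6 |
| 0.5 | 2 | 8.09 | 99 | 0.4 |

These are leading-order values, and the last column extrapolates to $\gamma$ that is not small. At $\gamma=0.1\nu$, the length $\xi$ is comparable to or larger than $L=100$, which is why the NESS looked delocalized.

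Both reported trends follow. A larger $\ell$ increases $S$ and lowers $\gamma_*$. The trivial chain had the lower threshold because its weak bond was $0.5\nu$, compared with $\nu$ in the topological chain.

The second trend is not topological. Equation (3) is invariant under $\nu\leftrightarrow\omega$, which reverses the topology of the chain. Moreover, by Step 1, the SSH zero modes carry vanishing weight as $\gamma\to0$.

## IV. Quasidisorder effect

We now add a real potential $V=\sum_nV_n\Pi_n$ to $H$. The Aubry-André potential used in Ref. [4] is a special case.

**Theorem 3.** *(a) For the modulated dissipation and any $\nu,\omega,\gamma,\ell$, there is a $V_0>0$ such that Theorem 1 holds for every potential with $|V_n|\le V_0$.*

*(b) For unmodulated dissipation, $L_n=|n\rangle\langle n+\ell|$, let the potential be arbitrary. Choose $\mu>0$ such that*

$$
a=\frac{2(\nu+\omega)}{\gamma}\sinh\frac\mu2<\frac12,\qquad I=1-e^{-\mu\ell}-\frac{2a^2}{1-2a}>0 .
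$$

*Then $p_n\le I^{-1/2}e^{-\mu(n-\ell)}$ for all $n$ and $L$.*

The conditions in (b) hold for all sufficiently small $\mu$. At weak dissipation they allow $\mu$ up to about $\ell\gamma^2/[2(\nu+\omega)^2]$.

*Proof of (a).* Keep the operator $Y'$ of the clean chain. It is the sum of a diagonal and a bounded operator, so the new term $i[V,Y']$ in $\mathcal L^\dagger Y'$ has norm at most $CV_0$. Lemma 1 is uniform for $|V_n|\le1$ and gives ${\rm Tr}\,\Omega^x\le C$. Equation (16) therefore survives for small $V_0$, and the rest of the proof is unchanged.

*Proof of (b).* Now $\kappa_y=\gamma/2$ for $y>\ell$. Put $E=e^{\mu X/2}$, $\tilde\rho=E\rho E$ and $\tilde M=E(M-iV)E^{-1}$. Then

$$
\tilde M+\tilde M^\dagger=-2\kappa+2\sinh(\mu/2)\,v ,
$$

which does not contain the potential. Multiplying $E(\mathcal L\rho)E=0$ by $\tilde\rho$ and taking the trace gives

$$
\sum_{x,y}(\kappa_x+\kappa_y)|\tilde\rho_{xy}|^2=2\sinh\tfrac\mu2\;{\rm Tr}\,\tilde\rho^2v+\gamma e^{-\mu\ell}\sum_x\tilde\rho_{xx}\,\tilde\rho_{x+\ell,x+\ell}.
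$$

Let $D$ and $N$ be the Hilbert-Schmidt norms of the diagonal and off-diagonal parts of $\tilde\rho$. The block $x,y\le\ell$ has squared norm at most $e^{2\mu\ell}$, so the left side is at least $\gamma(D^2+\frac12N^2-e^{2\mu\ell})$.

Since $v$ has zero diagonal and $\|v\|\le\nu+\omega$, the right side is at most $\gamma a(2DN+N^2)+\gamma e^{-\mu\ell}D^2$. Hence

$$
(1-e^{-\mu\ell})D^2+(\tfrac12-a)N^2-2aDN\le e^{2\mu\ell}.
$$

Minimizing over $N$ gives $ID^2\le e^{2\mu\ell}$. The claim follows from $e^{\mu n}p_n\le D$. ∎

Part (a) shows that the NESS does not need a threshold quasidisorder strength to reach the edge. We have not settled the case of modulated dissipation with a potential larger than $V_0$. Our $V_0$ depends on $\gamma$ and is not claimed to reach the potential strengths simulated in Ref. [4].

In the cold-atom setting proposed there, Eq. (22) could be tested through density measurements alone. At weak dissipation, curves of $\bar n/L$ for different clean chains should collapse when plotted against $L\gamma^2S/w^2$.

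## V. Summary

We have proved that quasiperiodically modulated bond dissipation localizes the single-particle steady state of the SSH chain at one edge for every $\gamma>0$. This holds for trivial, metallic and topological Hamiltonians and for every jump range. At weak dissipation the profile is exponential, with the length given in Eq. (3). The transition reported for the clean chain is therefore a crossover, and its dependence on the dimerization is governed by the hopping magnitudes. Edge localization also holds under weak disorder, and under arbitrary on-site disorder when the jumps are unmodulated. Modulated jumps in a strong potential remain an open problem.
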